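# A short proof of the level set theorem for signed Takagi functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost every level set of a signed Takagi function is finite, the mean cardinality is infinite, the mean number of local level sets lies in $[3/2,2]$, and the Baire-typical level set is uncountable. We give a short self-contained proof of these facts, based on one conserved weight on nonnegative walks. The original theorem also contained a formula for the set of uncountable levels, whose proof was later withdrawn. We prove a corrected formula and show that the original one is false, already for Takagi's function.

## 1. Results and background

Let $\phi(x)=\operatorname{dist}(x,\mathbb Z)$, fix signs $r_j=\pm1$, and for $x\in[0,1]$ put
$$f_n(x)=\sum_{j=0}^{n-1}r_j2^{-j}\phi(2^jx),\qquad f=\lim_n f_n,\qquad L(y)=f^{-1}(y).$$
Takagi's function $T$ is the case $r_j\equiv1$. Let $h=\max f-\min f$, and let $S$ be the set of $y$ for which $L(y)$ is uncountable.

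Write $D_n(x)$ for the slope of $f_n$ at $x$. Following Lagarias and Maddock, two points belong to the same *local level set* if they have the same sequence $(|D_n|)_{n\ge0}$. Let $N(y)$ be the number of local level sets in $L(y)$. Conventions at dyadic points affect only countably many levels and will not matter.

A closed dyadic interval of length $2^{-n}$ is *balanced of generation $g$* if $f_n$ is constant on it and exactly $g$ of $f_1,\dots,f_n$ are constant on it. Let $U_g$ be the union of all balanced intervals of generation $g$.

**Theorem A.** *For every choice of signs:*

1. *$L(y)$ is finite for almost every $y$.*
2. *$\int \#L(y)\,dy=\infty$.*
3. *$\int N(y)\,dy=1$. The mean of $N$ over the range of $f$ is $1/h\in[3/2,2]$, and it equals $3/2$ for $T$.*
4. *For a residual set of $y$ in the range of $f$, the set $L(y)$ is perfect and contains continuum many local level sets. In particular, $S$ is residual.*
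5. *$S=f\big(\bigcap_{g\ge1}U_g\big)$.*

This contains Allaart's main theorem [A1, Theorem 5.4] and his Theorems 3.7, 3.9, 3.11 and 4.9, with one necessary change. In place of part 5, [A1] asserts that
$$S=\bigcap_{g\ge1}f(U_g).\tag{1}$$
Allaart withdrew the proof of (1) in [A2] and left its truth open. We show that it is false.

**Theorem B.** *For $f=T$, there are continuum many $y\in\bigcap_{g\ge1}T(U_g)$ for which $L(y)$ is countably infinite.*

### Previous results

For $T$, part 1 is due to Buczolich [Bu], and parts 2 and 3 are due to Lagarias and Maddock [LM1, LM2].

The simplest treatment I know of the whole theorem is Allaart's, in [A3] and [A2]. His proofs of parts 1 and 3 use a series formula for $f$, an auxiliary monotone function and its approximants, a decomposition of the graph into truncated humps, Catalan numbers, and an earlier formula for $\max f$. Part 2 is deduced from Banach's indicatrix theorem [Ba], and perfectness from Garg's theorem on nowhere monotone functions [G]. For $T$, a further argument in [A2] combines Garg's theorem with the humps to obtain the rest of part 4. That note also gives an equivalent form of part 5 for $T$.

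More recently, Jiang, Ying and Zhang [JYZ] computed the mean of $N$ for the Takagi–van der Waerden functions in every base. They write $N$ as an increasing limit of finite counts, and evaluate the integral by bounding and solving a recursion in the slope.

### What is new

The simplification is Lemma 2. It evaluates that limit at once, and it also forces the overlaps that give the category statement. Thus the measure and category results follow from the same few lines. The proof needs none of the constructions or quoted theorems listed above. Beyond basic analysis, it uses two facts about simple random walk $(X_n)$: it hits $-1$ almost surely, and $\mathbb E|X_n|\to\infty$.

To my knowledge, Theorem B is new, as is the local level set assertion of part 4 for general signs.

Several ideas are borrowed. The reflection argument and the use of Borel–Cantelli come from [A1]. Counting preimages by refining partitions is Banach's idea, applied to local level sets in [JYZ]. The digit procedure in Section 4 is in the spirit of Knuth's algorithm [K].

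Sections 2 and 3 contain the whole proof of Theorem A.

## 2. Walks and a conserved weight

A *walk* is a finite or infinite integer sequence that starts at $0$ and has steps $\pm1$. For a finite walk $w$, let $n(w)$ be its length (the number of steps) and $s(w)$ its last term.

On a closed dyadic interval of length $2^{-n}$, the slopes of $f_0,\dots,f_n$ form a walk. The next slope goes up by one on one half of the interval and down by one on the other. So finite walks $w$ correspond bijectively to dyadic intervals $I_w\subset[0,1]$. Put $J_w=f(I_w)$, and write $|J_w|$ for the length of this interval.

The prefixes $\omega|n$ of an infinite walk $\omega$ give nested intervals shrinking to a point $x(\omega)$. Each point arises from at most two walks, and a non-dyadic point from exactly one. Put $\Phi(\omega)=f(x(\omega))$.

The *fold* $\bar w$ of a walk $w$ is obtained by taking the absolute value of each term.

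**Lemma 1.** *We have $\frac12\le h\le\frac23$. If $w$ has length $n$ and last term $s$, then*
$$|s|\,2^{-n}\le |J_w|\le\big(|s|+\tfrac23\big)2^{-n}.\tag{2}$$
*Moreover, $\Phi(\bar\omega)=\Phi(\omega)$ for every infinite walk $\omega$.*

*Proof.* Since $\frac12\phi(2x)=\min\{\phi(x),\frac12-\phi(x)\}$, both functions $\phi(x)\pm\frac12\phi(2x)$ take values in $[0,\frac12]$. Grouping the series in pairs gives $h\le\frac12\sum_{j\ge0}4^{-j}=\frac23$. Also $h\ge|f(\frac12)-f(0)|=\frac12$.

In the same way, $f-f_n$ has oscillation at most $\frac23 2^{-n}$. It vanishes at both ends of $I_w$, and $f_n$ has slope $s$ on $I_w$. This gives (2).

If $f_n$ is constant on a dyadic interval of length $2^{-n}$, then $f$ and all later partial sums are symmetric about its midpoint. Hence reversing all signs after a zero of $w$ does not change $J_w$. Finitely many such reversals turn $w$ into $\bar w$, so $J_w=J_{\bar w}$. Apply this to the prefixes of $\omega$. ∎

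Let $P_n$ be the set of nonnegative walks of length $n$, and let $P=\bigcup_nP_n$. For $v\in P$, let $P_n(v)$ consist of the members of $P_n$ that extend $v$. Define the weight
$$m(v)=(s(v)+1)\,2^{-n(v)}.$$
The factor $s+1$ is the classical harmonic function of the random walk killed at $-1$.

**Lemma 2.** *For every $v\in P$,*
$$\lim_{n\to\infty}\sum_{w\in P_n(v)}|J_w|\;=\;m(v)\;>\;|J_v|.$$

*Proof.* The weight of a nonnegative walk is the total weight of its nonnegative one-step extensions. Indeed, $s+1=\frac{s+2}2+\frac s2$, and when $s=0$ the forbidden step would contribute $0$. So the weights in $P_n(v)$ add up to $m(v)$ for all $n\ge n(v)$.

By (2), every $w\in P_n$ satisfies
$$m(w)-2^{-n}\le|J_w|<m(w).$$
The total error is therefore at most $2^{-n}\#P_n$. This is the probability that simple random walk avoids $-1$ for $n$ steps, so it tends to $0$. ∎

Let $\Omega$ be the compact space of infinite nonnegative walks, and let $[v]\subset\Omega$ be the set of those extending $v\in P$. The map $\Phi$ is continuous, and folding shows that
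$$\Phi([v])=J_v.\tag{3}$$
Put $\Omega_y=\{\omega\in\Omega:\Phi(\omega)=y\}$.

If $\omega\in\Omega$ has $z<\infty$ zeros, counting the initial one, then exactly $2^z$ walks fold to it. If it has infinitely many zeros, then continuum many do.

Finally, $f$ maps dyadic rationals to dyadic rationals. So if $y$ is not dyadic, every point of $L(y)$ has a unique walk, and *the local level sets in $L(y)$ correspond bijectively to the elements of $\Omega_y$*.

## 3. Proof of Theorem A

In parts 1–4 we may ignore the countably many dyadic $y$.

**Part 3.** By (3), $\#\{w\in P_n:y\in J_w\}$ is the number of distinct length-$n$ prefixes of elements of $\Omega_y$. It therefore increases to $N(y)\in\{0,1,\dots,\infty\}$. Monotone convergence and Lemma 2, with $v=(0)$, give
$$\int N(y)\,dy=\lim_n\sum_{w\in P_n}|J_w|=1.$$
Lemma 1 gives $1/h\in[3/2,2]$. For $T$ we have $h=\frac23$, since $T(0)=0$ and $T(\frac13)=\frac23$.

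**Part 2.** Likewise, the number of all walks $w$ of length $n$ with $y\in J_w$ increases to $\#L(y)$. By (2), its integral is at least $\sum_w|s(w)|2^{-n}=\mathbb E|X_n|$, which tends to infinity.

**Part 1.** Let $Z=\{w\in P:s(w)=0\}$. Appending $-1$ to $w\in Z$ gives a walk stopped at its first visit to $-1$. The dyadic intervals of these stopped walks do not overlap, so $\sum_{w\in Z}2^{-n(w)-1}\le1$. By (2), $\sum_{w\in Z}|J_w|<\infty$.

Hence almost every $y$ lies in $J_w$ for only finitely many $w\in Z$. For such $y$, every element of $\Omega_y$ has finitely many zeros, so every local level set in $L(y)$ is finite. By part 3, $N(y)$ is also finite for almost every $y$.

**Part 4.** For $v\in P$, let $A_v$ be the set of $y$ for which $\Omega_y\cap[v]$ has exactly one element. We claim that $A_v$ is nowhere dense.

Let $V$ be an open interval that meets $A_v$. By continuity, some extension $u\in P$ of $v$ has $J_u\subset V$. By Lemma 2, for large $n$ the intervals $J_w\subset J_u$, $w\in P_n(u)$, have total length greater than $|J_u|$. So two of them share an open interval. This interval lies in $V$, and by (3) it misses $A_v$. The claim follows.

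For $y$ in the range of $f$ and outside the meagre set $\bigcup_vA_v$, the set $\Omega_y$ is nonempty, compact and without isolated points. It therefore has cardinality continuum, and $L(y)$ contains continuum many local level sets.

The closed set $L(y)$ is then also perfect. Given $x(\omega)\in L(y)$ and $n$, choose $\eta\in\Omega_y\setminus\{\bar\omega\}$ with $\eta|n=\bar\omega|n$. Some walk extending $\omega|n$ folds to $\eta$, and it gives a second point of $L(y)$ in $I_{\omega|n}$.

**Part 5.** Now $y$ is arbitrary. Since each point has at most two walks, $\bigcap_gU_g$ is the set of points having a walk with infinitely many zeros. If $L(y)$ contains such a point, then continuum many walks have the same fold, and $L(y)$ is uncountable.

Otherwise every element of $\Omega_y$ is eventually positive and is the fold of finitely many walks. It suffices to show that $\Omega_y$ is countable. Fix $v\in P$, and let $\Gamma$ be the set of $\omega\in\Omega_y\cap[v]$ that are positive from time $n(v)$ on. Countably many such sets cover $\Omega_y$, and we show that $\#\Gamma\le2$.

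For $w\in P_n$ put $K_w=f_n(I_w)$. If $s(w)\ge1$, then $f_{n+1}$ is nondecreasing on $I_w$ and agrees with $f_n$ at the ends. So the intervals $K$ of the two one-step extensions cut $K_w$ into two pieces with one common point. Thus for $\omega\in\Gamma$ the intervals $K_{\omega|n}$, $n\ge n(v)$, are nondegenerate and nested. They all contain $y=\lim f_n(x(\omega))$.

If two members of $\Gamma$ separate just after a common prefix $w$, then $y$ is interior to $K_w$ and is an endpoint of both pieces. By nestedness, this can happen at most once along any member of $\Gamma$. Hence $\#\Gamma\le2$. ∎

Two further results of [A1] follow quickly.

**Remark 1** ([A1, Theorem 4.2]). Let $O_k$ be the open set of $y$ that, for some $n$, are interior to $J_w$ for more than $2k$ walks $w$ of length $n$. On $O_k$ we have $\#L(y)>k$. Conversely, if $L(y)$ is infinite and $y$ is not an endpoint of any $J_w$, then $y$ lies in every $O_k$. So $O_k$ is dense in the range by part 4, and $\{y:\#L(y)\le k\}$ is nowhere dense there. Also, the set of $y$ with $L(y)$ infinite is the union of the $G_\delta$ set $\bigcap_kO_k$ and a countable set.

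**Remark 2** ([A1, Proposition 4.5]). For $T$, every dyadic level has a countable level set. Suppose that $y=T(x)$ is dyadic and that a walk of $x$ has infinitely many zeros. Extend $T$ periodically. At a late zero $n$, the number $T(2^nx)=2^n(y-T_n(x))$ is an integer in $[0,\frac23]$. It is therefore $0$, so $x$ is dyadic. But for $T$ the walks of dyadic points are eventually monotone, a contradiction. Now apply part 5.

## 4. Proof of Theorem B

Let $f=T$. Choose any unbounded sequence $n_1,n_2,\dots$ of odd integers, each at least $3$. Define $y$ by the base-$4$ expansion
$$\frac y2=0.\,030\;1^{n_1}\;W\;1^{n_2}\;W\;1^{n_3}\cdots,\qquad W=0203303230,\tag{4}$$
where $1^n$ denotes a block of $n$ ones. Call the digits $d_1,d_2,\dots$. This gives continuum many values of $y$, all irrational.

We shall show that every walk in $\Omega_y$ has finitely many zeros, but that the number of zeros is unbounded over $\Omega_y$. The first fact makes $L(y)$ countable, by part 5. The second makes $L(y)$ infinite and puts $y$ in every $T(U_g)$.

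### Reading the digits

Put $F=T/2$ and $G_k(t)=kt+F(t)$. With $F$ extended periodically, we have $F(x)=\min\{x,\frac14,1-x\}+\frac14F(4x)$ on $[0,1]$. Hence, for $t\in[0,1]$,
$$4G_k\Big(\frac{q+t}4\Big)=\begin{cases}G_{k+1}(t),&q=0,\\ k+1+G_k(t),&q=1,\\ 2k+1+G_k(t),&q=2,\\ 3k+1+G_{k-1}(t),&q=3.\end{cases}\tag{5}$$

Consider a nonnegative walk of length $2n$, with last term $2k$ and interval $[a,a+4^{-n}]$. Then
$$F(a+4^{-n}t)=F(a)+4^{-n}G_k(t).$$
Give this walk the *state* $k_i$, where $i=\lfloor4^n(y/2-F(a))\rfloor$. The initial state is $0_0$.

Two more steps select a quarter of the interval. All four quarters keep the walk nonnegative if $k\ge1$, and only the first two do if $k=0$. By (5) and induction, $4^nF(a)$ is an integer. With $u=4i+d_{n+1}$, the four quarters therefore have the states
$$(k+1)_u,\qquad k_{u-k-1},\qquad k_{u-2k-1},\qquad (k-1)_{u-3k-1}.\tag{6}$$

Call $k_i$ *admissible* if $0\le i\le k$. A walk in $\Omega$ belongs to $\Omega_y$ exactly when all its states are admissible. The condition is necessary because $0\le G_k<k+1$. It is sufficient because it gives $|y/2-F(a)|\le(n+1)4^{-n}\to0$. The zeros of such a walk are its visits to $0_0$.

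Call an admissible state *ordinary* if $i<k$. From (6), the complete list of admissible moves is as follows.

- An ordinary state has exactly one ordinary successor. It is the first, second, third or fourth entry of (6) according as $u$ lies in $[0,k]$, $[k+1,2k]$, $[2k+1,3k]$ or $[3k+1,4k-1]$. Any other successor has the form $l_l$ with $l\ge2$, except for the move $1_0\to1_1$ on digit $3$.
- A state $k_k$ with $k\ge1$ has successors only on digit $0$. They are $(k-1)_{k-1}$ and, if $k=1$, also $1_1$.
- The state $0_0$ moves to $1_0$ on digit $0$, and to $0_0$ or $1_1$ on digit $1$. It has no successor on digit $2$ or $3$.

### The walks at level $y$

The digit string in (4) has no two consecutive zeros. So a walk in $\Omega_y$ never visits $l_l$ with $l\ge2$. If it visits $1_1$, then the next two digits must be $01$ and the next state must be $0_0$.

In (4), the pair $01$ occurs only where a block of ones begins, and it is always preceded by $3$. Thus the only way to leave the ordinary states is the *detour*
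$$1_0\xrightarrow{\,3\,}1_1\xrightarrow{\,0\,}0_0$$
on the two digits just before a block of ones. After a detour, the walk stays at $0_0$ throughout that block and moves to $1_0$ on the following $0$.

The opening digits $030\,1^{n_1}$ lead through $1_0,1_0,2_0$ to $3_1$, which digit $1$ fixes. With the detour they lead instead to $0_0$.

The next table, computed from (6), lists the successive states on reading $W111$ without a detour.

| start | 0 | 2 | 0 | 3 | 3 | 0 | 3 | 2 | 3 | 0 | 1 | 1 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $3_1$ | $3_0$ | $4_2$ | $4_3$ | $3_2$ | $2_1$ | $2_1$ | $1_0$ | $1_0$ | $1_0$ | $2_0$ | $3_1$ | $3_1$ | $3_1$ |
| $0_0$ | $1_0$ | $1_0$ | $2_0$ | $2_0$ | $2_0$ | $3_0$ | $4_3$ | $3_1$ | $3_0$ | $4_0$ | $5_1$ | $6_5$ | $5_2$ |
| $5_2$ | $5_2$ | $5_4$ | $4_0$ | $5_3$ | $5_4$ | $4_0$ | $5_3$ | $5_3$ | $5_4$ | $4_0$ | $5_1$ | $6_5$ | $5_2$ |

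The detour requires the state $1_0$ after the eighth digit of $W$, so it is available only in the first row. Each further pair of ones fixes $3_1$ and sends $5_2\to5_3\to5_2$. Consequently, for odd $n\ge3$, the word $W1^n$ acts by
$$3_1\longmapsto 3_1\text{ or }0_0,\qquad 0_0\longmapsto5_2,\qquad 5_2\longmapsto5_2.$$

So $\Omega_y$ consists of one walk with no detour and, for each $j$, one walk whose only detour comes just before the $j$th block of ones. The former has no zeros after time $0$. The latter has exactly $n_j+1$. These numbers are finite and unbounded, as required. ∎

### Consequences for [A1]

Theorem B disproves Lemma 4.3 of [A1] and the formula in its Theorem 5.4(iv). The levels (4) are irrational, while the image under $T$ of a balanced interval has rational endpoints. So the same levels disprove the description by open intervals in Theorem 4.6. They also answer two questions in Remark 4.8(a): the set of countably infinite levels is uncountable, and it contains points that are not images of dyadic rationals.

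The claims that $S$ and the set of countably infinite levels are $\mathbf\Delta^0_3$, also withdrawn in [A2], are not decided here.
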